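\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\mO}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
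\newcommand{\sE}{\mathsf E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\codim}{codim}

\title{Wall-crossing for secant varieties of Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider tensors of formats $3\times b\times c$ and $2\times2\times b\times c$ and border rank at most $n$. We relate them to the closure of the locus of zero-dimensional sheaves in a variety of Beilinson modules, and compute the class of this closure by wall-crossing. For arbitrary $n$, $b$ and $c$ we obtain
\begin{enumerate}
\item a residue formula for the degree of the $n$-th secant variety times the number of decompositions of its general point, whenever this number is finite,
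\item as a special case, the exact number of decompositions of a general tensor in every perfect format of the two families,
\item a formula for the equivariant class of the closure of the locus of sheaves,
\item a sharp dimension bound for the split degenerations of zero-dimensional sheaves.
\end{enumerate}
\end{abstract}

\begin{center}\small
\begin{tabular}{p{3cm}p{11cm}}
$S$, $V$, $\rho$ & The plane or the smooth quadric, the space $H^0(\mO_S(1))$, and its dimension.\\
$\delta$, $\theta$ & The dimension vector $(1,\dots,1)$ and the function $\theta(\gamma)=\gamma_0-\gamma_2$.\\
$\VV\supset M\supset Z_n$ & Representations of dimension $n\delta$, those satisfying the relations, and the closure of the locus of sheaves.\\
$G$, $\fS$ & The group $\prod_v\GL_n$ acting on $\VV$, and its Weyl group.\\
$A^G_k(-)$ & Rational equivariant Chow groups, indexed so that an invariant subvariety of dimension $k$ has its class in $A^G_k$.\\
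$e(-)$ & The equivariant Euler class.\\
$[z^0]\{f\}$ & The constant term of the expansion of $f$ at $z=\infty$.
\end{tabular}
\end{center}

\section{Introduction}

\subsection{Background}

We work over $\CC$. Let $S$ be $\PP^2$ (case P) or $\PP^1\times\PP^1\subset\PP^3$ (case Q), so that $\rho=3$ or $4$. Consider the Segre variety
\[
X=S\times\PP^{b-1}\times\PP^{c-1}\subset\PP(V^*\otimes\CC^b\otimes\CC^c)
\]
and its $n$-th secant variety $\sigma_n$, which consists of the tensors of border rank at most $n$. Addition is a dominant map $\Sym^n\hat X\to\hat\sigma_n$, where a hat denotes the affine cone. Let $m_n$ be its degree if it is generically finite, and $0$ otherwise. We compute
\[
D_n=m_n\cdot\deg\sigma_n .
\]
When $n(b+c+1)=\rho bc$, the format is called \emph{perfect}, and $D_n$ is the number of ways to write a general tensor as a sum of $n$ tensors of rank one.

Exact values are known for $n=2$ by Cox--Sidman \cite{CS}, in the unbalanced range, where one factor is large compared to the others \cite{BCO}, and in small examples such as those of \cite{GSS}. Beyond these, much of the evidence is numerical.
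\begin{itemize}
\item Hauenstein--Ikenmeyer--Landsberg \cite{HIL} found the degree $206472$ for $\sigma_6$ in format $3\times4\times6$, and $105$ for $\sigma_8$ in format $3\times5\times7$.
\item Hauenstein--Oeding--Ottaviani--Sommese \cite{HOOS} studied the number of decompositions in balanced perfect formats. They proved that it is $1$ for $3\times4\times5$ and $2\times2\times2\times3$. By monodromy they found $38$ decompositions for $3\times6\times7$, four for $2\times2\times3\times4$, and $68$ for $2\times2\times4\times5$.
\end{itemize}
We know of no earlier formula that covers all $n$.

The difficulty is excess intersection. For example, Strassen's equations \cite{Str} say that a certain $3n\times3n$ matrix attached to a $3\times n\times n$ tensor has rank at most $2n$ on $\sigma_n$. For $n=3k$ they also hold whenever the three slices map a fixed $2k$-dimensional subspace into a fixed $k$-dimensional one. Such tensors form a family of dimension $19k^2$, while $\dim\hat\sigma_n=18k^2+3k$.

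\subsection{Our methods}

A sheaf of length $n$ on $S$ is a module of dimension $n\delta$ over the Beilinson algebra. Every tensor in $\hat\sigma_n$ is obtained by composing linear maps with the arrows of a module in the closure $Z_n$ of the locus of sheaves. The problem therefore reduces to finding the equivariant class of $Z_n$.

We first use upper triangular modules to write down a class $\sE_n$ that agrees with $[Z_n]$ on the locus of sheaves. The rest of the module variety is stratified by the dimension vector $\gamma$ of a canonical destabilizing submodule. We correct $\sE_n$ on one stratum at a time. Each correction is a division with remainder by the Euler class of the stratum, which removes all terms of high degree in the destabilizing parameter.

For this to give $[Z_n]$, we must know that $[Z_n]$ itself has no such terms. This follows from a dimension bound, Theorem \ref{thm:dim}, which is the main geometric step. Its proof uses the filtrations that a degeneration induces on the cohomology sheaves of its limit. It requires neither a resolution of $Z_n$ nor a list of its boundary components.

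\subsection{The class of the main component}

We use the following quivers, with a distinguished vertex $\tau$ and a polynomial $\epsilon$.
\begin{itemize}
\item In case P the vertices are $0,1,2$. There are three arrows $0\to1$ and three arrows $1\to2$. We set $\tau=1$ and
\[
\epsilon=(u_2-u_1)^2+(u_2-u_1)(u_1-u_0)+(u_1-u_0)^2 .
\]
\item In case Q the vertices are $0,1,1',2$. There are two arrows of each of the types $0\to1$, $0\to1'$, $1\to2$, $1'\to2$. We set $\tau=2$ and
\[
\epsilon=(u_2-u_0)\big((u_2-u_1)(u_2-u_{1'})+(u_1-u_0)(u_{1'}-u_0)\big).
\]
\end{itemize}
Attach variables $u_{v,1},\dots,u_{v,n}$ to each vertex $v$. The group $\fS=\prod_vS_n$ permutes them. For two disjoint collections $u',u''$ of these variables put
\[
\zeta(u'|u'')=\frac{\prod_{v\to w}\prod_{i,j}(u''_{w,j}-u'_{v,i})\cdot\prod_{i,j}(u'_{2,i}-u''_{0,j})^{\rho}}{\prod_v\prod_{i,j}(u''_{v,j}-u'_{v,i})},
\]
where $v\to w$ runs over all arrows. Define
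\begin{equation}\label{eq:E}
\sE_n=\frac1{n!}\sum_{\pi\in\fS}\pi\Big(\prod_{i}\epsilon(u_{\bullet,i})\prod_{i<j}\zeta(u_{\bullet,i}|u_{\bullet,j})\Big).
\end{equation}

For a dimension vector $0\le\gamma\le n\delta$, let $u'$ consist of the $u_{v,i}$ with $i\le\gamma_v$, and let $u''$ consist of the others. Let $\fS_\gamma\subset\fS$ be the stabilizer of this splitting, and put $\zeta_\gamma=\zeta(u'|u'')$. The \emph{wall operator} acts on $\fS$-invariant polynomials by
\begin{equation}\label{eq:R}
R_\gamma f=\sum_{\pi\in\fS/\fS_\gamma}\pi\bigg(\zeta_\gamma\cdot[z^0]\Big\{\frac{f}{\zeta_\gamma}(u'+z,u'')\Big\}\bigg).
\end{equation}
Order the dimension vectors by increasing $\theta(\gamma)=\gamma_0-\gamma_2$. Break ties by decreasing $\sum_v\gamma_v$, and any remaining ties arbitrarily. Let $\gamma^1\prec\dots\prec\gamma^s$ be the vectors with $\theta>0$, and set
\begin{equation}\label{eq:Z}
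\sZ_n=(1-R_{\gamma^s})\cdots(1-R_{\gamma^2})(1-R_{\gamma^1})\,\sE_n .
\end{equation}

\begin{theorem}\label{thm:class}
For every $n\ge1$, the $G$-equivariant class of $Z_n\subset\VV$ is $\sZ_n$.
\end{theorem}

\subsection{Degrees and numbers of decompositions}

\begin{theorem}\label{thm:degree}
For all $n,b,c\ge1$,
\[
D_n=\frac{(-1)^n}{|\fS|}\oint\frac{\sZ_n\cdot\prod_v\prod_{i\ne j}(u_{v,i}-u_{v,j})}{\prod_{v\to w}\prod_{i,j}(u_{w,j}-u_{v,i})\cdot\prod_i(1+u_{0,i})^c(-u_{\tau,i})^b}\ \prod_{v,i}\frac{du_{v,i}}{2\pi\sqrt{-1}} .
\]
The variables at the vertex $0$ run over the circle $|u|=\frac12$. Those at $1$ and $1'$ run over the boundary of the annulus $\frac38\le|u|\le\frac58$, and those at $2$ over the boundary of $\frac14\le|u|\le\frac34$. All contours are positively oriented.
\end{theorem}

\begin{corollary}\label{cor:main}
The integral in Theorem \ref{thm:degree} has the following properties.
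\begin{enumerate}
\item It is non-zero if and only if $\dim\sigma_n=n(b+c+1)-1$.
\item If $n(b+c+1)=\rho bc$, it is the number of decompositions of a general tensor into $n$ tensors of rank one.
\item If the integral for $n+1$ is non-zero, then the integral for $n$ is $\deg\sigma_n$.
\end{enumerate}
\end{corollary}

For the largest $n$ with $D_n\neq0$ in a format that is not perfect, we determine the product $m_n\deg\sigma_n$ but do not separate its factors. The cost of evaluating the formula grows quickly with $n$. In \S\ref{sec:examples} we evaluate it in examples with $n\le3$, where the wall terms do not contribute, and recover the degrees $6$, $64$ and $414$. We have not evaluated it in the larger cases quoted above.

\subsection*{Related works}

For a sufficiently positive embedding of a surface, secant degrees are given by Lehn's formula, proved in \cite{MOP,Voi}. Segre embeddings are outside the reach of that approach. Jagie\l\l a--Jelisiejew \cite{JJ} recently introduced concise secant varieties and computed the degree of a fourth secant variety by equivariant methods.

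Formula \eqref{eq:E} is a shuffle product in the sense of Kontsevich--Soibelman \cite{KS} and Schiffmann--Vasserot \cite{SV}. Garbali--Zinn-Justin \cite{GZ} computed the class of the commuting variety by such a product, and in that setting there are no walls. Characterizing a class by degree bounds and constructing it by triangular corrections are ideas from the theory of stable envelopes \cite{MO,Oko}. Their categorical counterpart for quasi-smooth stacks is due to Halpern-Leistner \cite{HL}. What we add is that the fundamental class of $Z_n$, a component of excess dimension in a reducible variety, satisfies such bounds. The argument uses the filtered Ext complexes of Dr\'ezet--Le Potier \cite{DLP}, and is analogous to Laumon's proof that the global nilpotent cone is Lagrangian \cite{Lau}.

\section{Beilinson modules and their strata}

This section recalls the dictionary between modules and complexes, and sets up the stratification.

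\subsection{Modules as complexes}

In case P put $(\mL_0,\mL_1,\mL_2)=(\mO(2),\mO(1),\mO)$ and $\Omega_1=\Omega^1_{\PP^2}(1)$. In case Q put $(\mL_0,\mL_1,\mL_{1'},\mL_2)=(\mO(1,1),\mO(0,1),\mO(1,0),\mO)$ and $\Omega_v=\mL_v^{-1}$ for $v=1,1'$. A \emph{module} is a representation $(U_v)$ of the quiver that satisfies the $\rho$ commutativity relations between paths from $0$ to $2$.

By Beilinson's theorem \cite{Bei}, applied to each factor in case Q, the functor $T\mapsto(R\Hom(\mL_v,T))_v$ identifies $D^b(S)$ with the bounded derived category of modules. Let $\mA\subset D^b(S)$ be the category of modules. A module $(U_v)$ corresponds to a complex
\begin{equation}\label{eq:monad}
U_0\otimes\mO_S(-1)\longrightarrow\bigoplus_{v\neq0,2}U_v\otimes\Omega_v\longrightarrow U_2\otimes\mO_S
\end{equation}
in degrees $-2,-1,0$, whose differentials are linear in the arrows. The groups $\Ext^i(T'',T')$ between modules are the cohomology of
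\begin{equation}\label{eq:ext}
\bigoplus_v\Hom(U''_v,U'_v)\longrightarrow\bigoplus_{v\to w}\Hom(U''_v,U'_w)\longrightarrow\Hom(U''_0,U'_2)^{\rho}.
\end{equation}
In particular $\chi(\delta,\delta)=0$.

Let $H$ be the hyperplane class, and put $d(F)=\rk F+2\,c_1(F)\cdot H/H^2$. Then $d(\mO_S)=1$, $d(\Omega_v)=0$ and $d(\mO_S(-1))=-1$, so $d=-\theta$ on modules. Since $-K_S$ is a positive multiple of $H$, Riemann--Roch gives
\begin{equation}\label{eq:skew}
\langle F,F'\rangle:=\chi(F,F')-\chi(F',F)=\kappa\big(\rk F\cdot d(F')-\rk F'\cdot d(F)\big),\qquad\kappa=-\tfrac12K_S\cdot H>0 .
\end{equation}

Let $\mT$ be the class of representations all of whose non-zero quotients have $\theta>0$. Let $\mF$ be the class of those all of whose subrepresentations have $\theta\le0$. The next lemma is a version of the standard comparison between quiver stability and tilting, as in \cite{ABCH}. We prove it in Appendix \ref{app}.

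\begin{lemma}\label{lem:tilt}
Let $T'\in\mT$ and $T''\in\mF$ be modules.
\begin{enumerate}
\item $\mH^0(T')=0$, and every quotient of $\mH^{-1}(T')$ has $d\ge0$.
\item $\mH^{-2}(T'')=0$. The sheaf $\mH^{-1}(T'')$ is torsion-free, and its subsheaves have $d\le0$.
\item $\Ext^2(T'',T')=0$.
\item A module of dimension $n\delta$ lies in $\mF$ if and only if it is a sheaf of length $n$.
\end{enumerate}
\end{lemma}

\subsection{The stratification}

Fix $U_v=\CC^n$. Let $\VV=\bigoplus_{v\to w}\Hom(U_v,U_w)$, with the action of $G=\prod_v\GL(U_v)$, and let $M\subset\VV$ be the scheme of modules. The variables $u_{v,i}$ are the Chern roots of $U_v$.

The subrepresentations of $T\in\VV$ that maximize $\theta$ are closed under sums and intersections. The smallest of them is the unique $T'\subset T$ with $T'\in\mT$ and $T/T'\in\mF$. Call its dimension vector the \emph{type} of $T$. The type is the largest dimension vector, in the order $\prec$, of a subrepresentation of $T$, and $T'$ is the only subrepresentation of that dimension. It follows that the sets $\VV_{\prec\gamma}$ and $\VV_{\preceq\gamma}$ defined by bounding the type are open. The type is either $0$ or one of $\gamma^1,\dots,\gamma^s$.

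By Lemma \ref{lem:tilt}(4), the open set $M_0\subset M$ of type $0$ is the locus of sheaves. A zero-dimensional sheaf is supported in a chart $\mathbb A^2$, where it is a pair of commuting matrices. Simultaneously diagonalizable pairs are dense among these \cite{MT}. Hence direct sums of $n$ distinct skyscraper sheaves are dense in $M_0$, and
\[
Z_n=\overline{M_0}\quad\text{is irreducible of dimension}\quad\dim G+n .
\]
We give $Z_n$ the reduced structure.

Now fix $\gamma$ with $\theta(\gamma)>0$, and splittings $U_v=U'_v\oplus U''_v$ with $\dim U'=\gamma$. Let $P\subset G$ be the stabilizer of $U'$, with Levi subgroup $L$. Let $\VV^P$ and $\VV^L$ be the spaces of block upper triangular and block diagonal representations, and $M^P,M^L$ their intersections with $M$. We have maps
\[
p:\VV^P\to\VV^L,\qquad q:G\times_P\VV^P\to\VV,\qquad \iota:\VV^L\hookrightarrow\VV .
\]
The \emph{centre} $C_\gamma=M^L\cap\VV_{\preceq\gamma}$ consists of the modules $T'\oplus T''$ with $T'\in\mT$ and $T''\in\mF$.

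\begin{lemma}\label{lem:strata}
Over $\VV_{\preceq\gamma}$, the map $q$ is a closed immersion whose image is the locus of type $\gamma$. Over $C_\gamma$, the map $M^P\to M^L$ is a subbundle of $p$ of corank $\rho\dim\Hom(U''_0,U'_2)$.
\end{lemma}

\begin{proof}
The map $q$ is proper. Over $\VV_{\preceq\gamma}$ each non-empty fibre is the single point $T'$, with tangent space $\Hom(T',T/T')=0$. The fibre of $M^P\to M^L$ is the kernel of the second map in \eqref{eq:ext}, which is surjective over $C_\gamma$ by Lemma \ref{lem:tilt}(3).
\end{proof}

\section{Split degenerations of zero-dimensional sheaves}

Write $\gamma''=n\delta-\gamma$. In this section we prove the following bound.

\begin{theorem}\label{thm:dim}
If $\theta(\gamma)>0$, then
\[
\dim(Z_n\cap C_\gamma)-\dim L\le n-1+\chi(\gamma'',\gamma).
\]
\end{theorem}

Equality holds for the modules $I[1]\oplus\mO_S$, where $I$ runs over the ideal sheaves of colength $n$.

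For a family of tuples $(F_a)$ of sheaves or complexes over a smooth variety $B$, and a point $o\in B$, we write
\[
\mu\big((F_a)\big)=\rk\Big(T_oB\to\bigoplus_a\Ext^1(F_a,F_a)\Big)-\sum_a\dim\End(F_a),
\]
where the map is the Kodaira--Spencer map and the $F_a$ are taken at $o$. For a sequence of numerical classes put $\Ar(\lambda_1,\dots,\lambda_m)=\sum_{i<j}\langle\lambda_i,\lambda_j\rangle$. The graded pieces of a filtered sheaf $F$ are always listed from the subsheaf to the quotient, and $\Ar(F)$ refers to this sequence.

\subsection{Matched filtrations}

\begin{definition}
A \emph{matched system with $n$ free points} consists of coherent sheaves $F_a$ on $S$ with finite filtrations, signs $\varepsilon_a=\pm1$, and the following data. Exactly $n$ of the graded pieces are declared \emph{free}, and each of these is a skyscraper sheaf of length one. The other pieces are grouped in pairs. The two members of a pair belong to sheaves of opposite signs and are identified by a given isomorphism.
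\end{definition}

\begin{proposition}\label{prop:matched}
Consider a family of matched systems with $n$ free points over a smooth variety $B$, with all graded pieces flat over $B$. Suppose that at $o\in B$ some $F_a$ has support of positive dimension. Then
\[
\mu\big((F_a)\big)\le n-1+\frac12\sum_a\big(\Ar(F_a)-\chi(F_a,F_a)\big).
\]
\end{proposition}

\begin{proof}
We may assume that $B$ is affine. For $k\gg0$, the evaluation $H^0(F(k))\otimes_{\mO(B)}\mO(-k)\to F$ is surjective and functorial, and it is exact on all our filtration steps and graded pieces. Apply it, pass to kernels, and apply it again with a larger $k$. The second kernels are locally free because $S$ is a smooth surface. We obtain locally free resolutions $E_a^\bullet$ of the $F_a$, filtered by complexes of subbundles, whose graded pieces resolve those of $F_a$. Paired pieces have identified resolutions.

At $o$, consider the complexes of vector bundles
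\[
\mC_0\subset\mC\subset\mD=\bigoplus_a\mathcal End(E_a^\bullet).
\]
Here $\mC$ consists of the endomorphisms that preserve the filtrations and induce equal maps on paired pieces. The subcomplex $\mC_0$ consists of those that moreover induce zero on the free pieces. Put $\mQ=\mD/\mC$. The complexes $\mC$, $\mD$ and $\mQ$ are iterated extensions of complexes $\RHom(A,A')$, with $A$ and $A'$ sheaves. So they have no cohomology sheaves in negative degrees, and their hypercohomology lies in degrees $0,1,2$.

The Kodaira--Spencer map factors through $\HH^1(\mC)\to\HH^1(\mD)$. Indeed, on an affine cover of $S\times B$ choose connections $\nabla^\alpha$ on the terms of the $E^\bullet_a$ that preserve the filtrations and agree on paired pieces. The class of $\xi\in T_oB$ is represented by the \v Cech cocycle $([\nabla^\alpha_\xi,\partial],\nabla^\alpha_\xi-\nabla^\beta_\xi)$, where $\partial$ is the differential. This cocycle has values in $\mC$. The long exact sequence of $0\to\mC\to\mD\to\mQ\to0$ now gives
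\begin{equation}\label{eq:mu1}
\mu\big((F_a)\big)\le h^1(\mC)-h^0(\mC)-h^0(\mQ)=-\chi(\mC)+h^2(\mC)-h^0(\mQ).
\end{equation}

Let $A_{a,i}$ be the graded pieces of $F_a$. Each pair contributes one diagonal term to $\chi(\mC)$, and $\chi(A,A)=0$ for a free piece. Therefore
\begin{equation}\label{eq:chiC}
\chi(\mC)=\sum_a\Big(\sum_{i<j}\chi(A_{a,j},A_{a,i})+\frac12\sum_i\chi(A_{a,i},A_{a,i})\Big)=\frac12\sum_a\big(\chi(F_a,F_a)-\Ar(F_a)\big).
\end{equation}

The signed supertrace $(f,g)\mapsto\sum_a\varepsilon_a\operatorname{str}(f_ag_a)$ is a perfect pairing on $\mD$, compatible with the differentials. It vanishes on $\mC\times\mC_0$, since paired pieces contribute with opposite signs. The ranks of $\mC$ and $\mC_0$ in opposite degrees add up to the rank of $\mD$. Hence $\mC^\vee\cong\mD/\mC_0$. The quotient $\mC/\mC_0$ is a sum of $n$ complexes of the form $\RHom(\mO_x,\mO_x)$. By Serre duality,
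\begin{equation}\label{eq:serre}
h^2(\mC)=h^0\big((\mD/\mC_0)\otimes K_S\big)\le n+h^0(\mQ\otimes K_S).
\end{equation}

By \eqref{eq:mu1}--\eqref{eq:serre}, it remains to show that $h^0(\mQ\otimes K_S)<h^0(\mQ)$. Let $N$ be the quotient of $\mH^0(\mQ)$ by its maximal zero-dimensional subsheaf. The required inequality is equivalent to $h^0(N\otimes K_S)<h^0(N)$.

Some paired piece $A$ has support of positive dimension. The complex $\RHom(A,A)$ is a subcomplex of $\mQ$, and the quotient has no negative cohomology sheaves. So $\mathcal End(A)\subset\mH^0(\mQ)$, and $\mathrm{id}_A$ gives a non-zero section of $N$.

A general anticanonical section $s$ is a non-zero-divisor on $N$, so it embeds $H^0(N\otimes K_S)$ in $H^0(N)$. Suppose that this map is bijective, and let $N_0\ne0$ be the subsheaf of $N\otimes K_S$ generated by global sections. Since $K_S^{-1}$ is globally generated, $sN_0=N_0\otimes K_S^{-1}$. By Nakayama's lemma, the support of $N_0$ misses the ample curve $s=0$. Thus $N_0$ is zero-dimensional, which contradicts the definition of $N$.
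\end{proof}

\subsection{The cohomology sheaves of a limit}

\begin{lemma}\label{lem:limit}
Let $T$ be a point of $Z_n$ over an algebraically closed field $\Bbbk\supset\CC$. There are sheaves $A_1,\dots,A_{2k}$ and filtrations with the following graded pieces:
\begin{align*}
\mH^{-2}(T)&:\quad A_k,\dots,A_1,\\
\mH^{-1}(T)&:\quad A_1,\dots,A_{2k},\\
\mH^{0}(T)&:\quad A_{2k},\dots,A_{k+1},\ \mO_{x_1},\dots,\mO_{x_n}.
\end{align*}
\end{lemma}

\begin{proof}
Choose a $\Bbbk[[t]]$-point of $Z_n$ with special point $T$ and generic point in $M_0$. Let $\mN^j$ be the cohomology sheaves of the complex \eqref{eq:monad} over $\Bbbk[[t]]$. For $j<0$ they are killed by a power of $t$. In particular $\mN^{-2}=0$, since it is a subsheaf of a vector bundle. Writing $\mN[t^i]$ for the kernel of $t^i$, we get
\[
\mH^{-2}(T)=\mN^{-1}[t],\qquad 0\to\mN^{-1}/t\to\mH^{-1}(T)\to\mN^0[t]\to0,\qquad\mH^0(T)=\mN^0/t .
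\]
Choose $k$ such that $t^k$ kills the $t$-torsion of both $\mN=\mN^{-1}$ and $\mN=\mN^0$. The images of the $\mN[t^i]$ form an increasing filtration of $\mN/t$, and the sheaves $t^{i-1}(\mN[t^i])$ form a decreasing filtration of $\mN[t]$. Multiplication by $t^{i-1}$ identifies their $i$-th graded pieces:
\[
\frac{\mN[t^i]}{\mN[t^{i-1}]+t(\mN[t^{i+1}])}\cong\frac{t^{i-1}(\mN[t^i])}{t^{i}(\mN[t^{i+1}])}.
\]
Call this sheaf $A_i$ when $\mN=\mN^{-1}$, and $A_{2k+1-i}$ when $\mN=\mN^0$. The only piece left over is the special fibre of the flat sheaf $\mN^0/\mN^0[t^k]$. It has length $n$, and we filter it by skyscraper sheaves.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}

Let $W$ be an irreducible component of $Z_n\cap C_\gamma$ with its reduced structure. For a point $T=T'\oplus T''$ of $W$ put
\[
F_1=\mH^{-2}(T'),\qquad F_2=\mH^{-1}(T'),\qquad F_3=\mH^{-1}(T''),\qquad F_4=\mH^0(T''),
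\]
with signs $\varepsilon_a=+,-,-,+$. By Lemma \ref{lem:tilt}, the cohomology sheaves of $T$ are $F_1$, $F_2\oplus F_3$ and $F_4$.

Apply Lemma \ref{lem:limit} at the geometric generic point of $W$. The filtration of $\mH^{-1}(T)$ induces filtrations on the subsheaf $F_2$ and on the quotient $F_3$. Their pieces fit into exact sequences $0\to A_i'\to A_i\to A_i''\to0$. Refine the filtrations of $F_1$ and $F_4$ by these sequences. This makes $(F_a)$ a matched system with $n$ free points.

Spreading out, we obtain a flat family of matched systems over a smooth variety $B$ that is \'etale over $W$. Fix $o\in B$. Since $d(T')=-\theta(\gamma)\ne0$, one of $F_1,F_2$ has support of positive dimension, so Proposition \ref{prop:matched} applies.

\medskip\noindent\emph{From modules to sheaves.}
The kernel of the Kodaira--Spencer map of $(T',T'')$ is tangent to the $L$-orbit, which has dimension $\dim L-\dim\End T'-\dim\End T''$. Hence
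\begin{equation}\label{eq:W}
\dim W-\dim L\le\mu(T',T'').
\end{equation}
The complex $T''$ is determined by $F_3$, $F_4$ and a class $\eta\in\Ext^2(F_4,F_3)$. There is an exact sequence
\[
0\to\Ext^1(F_4,F_3)\to\End T''\to\End F_3\oplus\End F_4\xrightarrow{(f,g)\mapsto f\eta-\eta g}\Ext^2(F_4,F_3).
\]
A first order deformation that is trivial on $F_3$ and $F_4$ only moves $\eta$. Its class in $\Ext^1(T'',T'')$ therefore comes from the cokernel of the last map. This cokernel has dimension at most
\[
\chi(F_4,F_3)+\dim\End T''-\dim\End F_3-\dim\End F_4 .
\]
The same holds for $T'$, so
\begin{equation}\label{eq:mu2}
\mu(T',T'')\le\mu(F_1,\dots,F_4)+\chi(F_2,F_1)+\chi(F_4,F_3).
\end{equation}

Put $f_a=\varepsilon_a[F_a]$, so that $f_1+f_2=\gamma$ and $f_3+f_4=\gamma''$. Let $\Lambda$ be the sequence of the classes of all graded pieces of $F_1,\dots,F_4$, in this order, each multiplied by its sign. Combining \eqref{eq:W}, \eqref{eq:mu2} and Proposition \ref{prop:matched}, we find
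\begin{align*}
\dim W-\dim L-\chi(\gamma'',\gamma)&\le n-1+\frac12\sum_a\big(\Ar(F_a)-\chi(f_a,f_a)\big)-\sum_{a<a'}\chi(f_{a'},f_a)\\
&=n-1+\tfrac12\Ar(\Lambda).
\end{align*}
The equality uses $\sum_{a,a'}\chi(f_a,f_{a'})=\chi(n\delta,n\delta)=0$.

\medskip\noindent\emph{The sign of $\Ar(\Lambda)$.}
The free pieces lie in the kernel of $\langle-,-\rangle$ and can be dropped. Put $\alpha_i=[A'_i]$ and $\beta_i=[A''_i]$, and consider the rearrangement
\[
\Lambda_0=(\alpha_k,\beta_k,\dots,\alpha_1,\beta_1,\ -\beta_1,-\alpha_1,\dots,-\beta_{2k},-\alpha_{2k},\ \alpha_{2k},\beta_{2k},\dots,\alpha_{k+1},\beta_{k+1}).
\]
Deleting two adjacent opposite entries does not change $\Ar$, so $\Ar(\Lambda_0)=0$. We obtain $\Lambda$ from $\Lambda_0$ by moving $-\alpha_j$ in front of $-\beta_i$ for all $i\le j$. By \eqref{eq:skew},
\[
\tfrac12\Ar(\Lambda)=\sum_{i\le j}\langle\alpha_j,\beta_i\rangle=\kappa\sum_j\rk(\alpha_j)\,d\Big(\sum_{i\le j}\beta_i\Big)-\kappa\sum_i\rk(\beta_i)\,d\Big(\sum_{j\ge i}\alpha_j\Big).
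\]
The ranks are non-negative. The class $\sum_{i\le j}\beta_i$ is that of a subsheaf of $F_3$, and $\sum_{j\ge i}\alpha_j$ is that of a quotient of $F_2$. Lemma \ref{lem:tilt}(1),(2) gives $\Ar(\Lambda)\le0$, which proves the theorem. \qed

\section{Wall-crossing for the fundamental class}

We use the equivariant Chow groups of \cite{EG} and the refined Gysin maps of \cite[Ch.~6]{Ful}. The pushforward of $\xi\in A^G_*(M)$ to $\VV$ is an $\fS$-invariant polynomial, denoted by $\bar\xi$. We use the same notation for classes on $M^L\subset\VV^L$.

\subsection{Hall products and the initial class}

Inside $p^{-1}(M^L)$, the scheme $M^P$ is the zero locus of the off-diagonal block of the relations. This block is a section of the $P$-equivariant bundle with fibre $J=\Hom(U''_0,U'_2)^\rho$. Let $0^!$ be the associated Gysin map. Using $A^P_*(M^P)\cong A^G_*(G\times_PM^P)$, define
\[
\mathsf m_\gamma=q_*\,0^!\,p^*:\ A^L_*(M^L)\longrightarrow A^G_*(M).
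\]
Let $\mathfrak g$ and $\mathfrak p$ be the Lie algebras of $G$ and $P$. Then $\zeta_\gamma=e(\VV/\VV^P)\,e(J)/e(\mathfrak g/\mathfrak p)$, and localization on $G/P$ gives
\begin{equation}\label{eq:shuffle}
\overline{\mathsf m_\gamma(\alpha)}=\sum_{\pi\in\fS/\fS_\gamma}\pi(\zeta_\gamma\,\bar\alpha).
\end{equation}
The same construction applies to flags with $n$ steps of dimension $\delta$. Let $\xi_0\in A^G_*(M)$ be $1/n!$ times the resulting product of $n$ copies of $[Z_1]$.

\begin{lemma}\label{lem:initial}
We have $\bar\xi_0=\sE_n$, and $\xi_0=[Z_n]$ on $M_0$.
\end{lemma}

\begin{proof}
For $n=1$, form the $2\times\rho$ matrix whose rows consist of the arrows leaving $0$ and of the arrows entering $2$. Each column corresponds to one homogeneous coordinate on $\PP^2$ or on a factor of $\PP^1\times\PP^1$. Then $Z_1$ is the locus where this matrix has rank at most one.

In every column the two weights have the same difference $\nu$, equal to $u_0+u_2-2u_1$ in case P and to $u_0+u_2-u_1-u_{1'}$ in case Q. The rank one locus is resolved by a vector bundle over $\PP^1$. Localization shows that its class is the difference of the Euler classes of the two rows, divided by $\nu$. This is $\epsilon$. The $n$-step version of \eqref{eq:shuffle} now gives $\bar\xi_0=\sE_n$.

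Since $\chi(\delta,\delta)=0$, the class $\xi_0$ has dimension $\dim G+n$. So it is a multiple of $[Z_n]$ on $M_0$. We compute the multiple over the locus of direct sums of distinct skyscraper sheaves. By Lemma \ref{lem:tilt}(4), the flags in such a module are the $n!$ orderings of its summands. There is no $\Ext^2$ between sheaves with disjoint supports. Hence the scheme of flagged modules is here an iterated vector bundle of the expected dimension over an open subset of $Z_1^n$, and the Gysin map yields its reduced fundamental class. The multiple is therefore $n!/n!=1$.
\end{proof}

\subsection{Crossing one wall}

Let $\lambda:\mathbb G_m\to L$ act with weight $1$ on $U'$ and trivially on $U''$. It is central in $L$ and acts trivially on $\VV^L$. Pullback along $L\times\mathbb G_m\to L$, $(l,t)\mapsto l\lambda(t)$, sends $\alpha\in A^L_*(M^L)$ to a polynomial $\alpha(z)\in A^L_*(M^L)[z]$ with $\alpha(0)=\alpha$. On Chern roots this is the substitution $u'\mapsto u'+z$.

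Every linear factor of $\zeta_\gamma(z)=\zeta(u'+z|u'')$ has leading term $\pm z$. So $\zeta_\gamma(z)$ is an invertible Laurent series in $z^{-1}$, with $\fS_\gamma$-invariant polynomial coefficients. Define
\[
\mathsf r_\gamma:A^G_*(M)\to A^L_*(M^L),\qquad\mathsf r_\gamma(\xi)=[z^0]\big\{\zeta_\gamma(z)^{-1}\cap(\iota^!\xi)(z)\big\}.
\]
Gysin maps commute with proper pushforward. By \eqref{eq:R} and \eqref{eq:shuffle},
\begin{equation}\label{eq:mr}
\overline{\mathsf m_\gamma\mathsf r_\gamma(\xi)}=R_\gamma\bar\xi .
\end{equation}
The restriction of $\mathsf r_\gamma(\xi)$ to $C_\gamma$ depends only on the restriction of $\xi$ to $M_{\preceq\gamma}$. Likewise, the restriction of $\mathsf m_\gamma(\alpha)$ to $M_{\preceq\gamma}$ depends only on that of $\alpha$ to $C_\gamma$.

\begin{proposition}\label{prop:wall}
Let $\theta(\gamma)>0$.
\begin{enumerate}
\item If $\xi\in A^G_*(M)$ vanishes on $M_{\prec\gamma}$, then $\xi=\mathsf m_\gamma(\alpha)$ on $M_{\preceq\gamma}$ for some $\alpha$.
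\item For every $\alpha$, we have $\mathsf r_\gamma\mathsf m_\gamma(\alpha)=\alpha$ on $C_\gamma$.
\item We have $\mathsf r_\gamma[Z_n]=0$ on $C_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By excision, $\xi|_{M_{\preceq\gamma}}$ is pushed forward from the stratum of type $\gamma$. By Lemma \ref{lem:strata}, this stratum is $G\times_P(M^P|_{C_\gamma})$, and over $C_\gamma$ the map $0^!p^*$ is pullback to a vector bundle. By homotopy invariance, every class on the stratum comes from $A^L_*(C_\gamma)$. Finally, every class on $C_\gamma$ extends to $M^L$.

(2) Over $\VV_{\preceq\gamma}$, the embedding $\iota$ factors through the smooth closed subvariety $G\times_P\VV^P$. Along $\VV^L$, its normal bundle $N$ fits into an exact sequence
\[
0\to\mathfrak g/\mathfrak p\to\VV/\VV^P\to N\to0 .
\]
The section defining $0^!$ vanishes on $M^L$. The self-intersection formula therefore gives $\iota^!\mathsf m_\gamma(\alpha)=e(N)e(J)\cap\alpha$ on $C_\gamma$. Thus $(\iota^!\mathsf m_\gamma\alpha)(z)=\zeta_\gamma(z)\cap\alpha(z)$, and the claim follows from $\alpha(0)=\alpha$.

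(3) On $C_\gamma$, the coefficient of $z^j$ in $(\iota^![Z_n])(z)$ comes from a class on $Z_n\cap C_\gamma$ of dimension $\dim G+n-\codim\VV^L+j$. By Theorem \ref{thm:dim}, it vanishes unless
\[
j\le\codim\VV^L-2\dim\mathfrak g/\mathfrak p+\chi(\gamma'',\gamma)-1 .
\]
By \eqref{eq:ext}, we have $\chi(\gamma'',\gamma)=\dim\mathfrak g/\mathfrak p-\dim\VV^P/\VV^L+\dim J$. So the bound reads
\[
j\le\dim\VV/\VV^P+\dim J-\dim\mathfrak g/\mathfrak p-1=\deg_z\zeta_\gamma(z)-1 .
\]
After division by $\zeta_\gamma(z)$, only negative powers of $z$ remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Put $\xi_l=\xi_{l-1}-\mathsf m_{\gamma^l}\mathsf r_{\gamma^l}(\xi_{l-1})$. We show by induction that $\xi_l=[Z_n]$ on $M_{\preceq\gamma^l}$. Write $\gamma=\gamma^l$. We know that $\xi_{l-1}=[Z_n]$ on $M_{\prec\gamma}$, by Lemma \ref{lem:initial} if $l=1$ and by induction otherwise.

By Proposition \ref{prop:wall}(1), we have $\xi_{l-1}=[Z_n]+\mathsf m_\gamma(\alpha)$ on $M_{\preceq\gamma}$. Parts (2) and (3) give $\mathsf r_\gamma(\xi_{l-1})=\alpha$ on $C_\gamma$. Hence $\xi_l=[Z_n]$ on $M_{\preceq\gamma}$.

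For $l=s$ this open set is all of $M$, and $\bar\xi_s=\sZ_n$ by \eqref{eq:mr}.
\end{proof}

\section{Computing degrees}

We now pass from modules to tensors by removing the vertices of the quiver one at a time.

\subsection{Eliminating a vertex}

For an invariant cycle $Y$ in a representation $\mathbb W$ without zero weights, put $\loc(Y)=[Y]/e(\mathbb W)$. This rational function does not change when $\mathbb W$ is embedded in a larger representation.

Let $E,F,N$ be representations of a product $G'$ of general linear groups, and let $U=\CC^n$ have Chern roots $u_i$. Let $Y$ be a $\GL(U)\times G'$-invariant cycle in
\[
\Hom(E,U)\oplus\Hom(U,F)\oplus N .
\]
The group $\GL(U)$ acts freely on the open set where $E\to U$ is surjective. Composition defines a proper map from the quotient to $\Hom(E,F)\oplus N$. Let $Y^{\rm sur}$ be the pushforward of the cycle induced by $Y$. Define $Y^{\rm inj}$ in the same way, using the open set where $U\to F$ is injective.

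\begin{lemma}\label{lem:elim}
We have
\[
\loc(Y^{\rm sur})=\frac1{n!}\oint\loc(Y)\prod_{i\ne j}(u_i-u_j)\prod_i\frac{du_i}{2\pi\sqrt{-1}},
\]
where each contour encloses the weights of $E$ and none of the weights of $F$. The same formula, multiplied by $(-1)^n$, gives $\loc(Y^{\rm inj})$ if the contours enclose the weights of $F$ and none of those of $E$.
\end{lemma}

\begin{proof}
Let $0\to K\to E\to U\to0$ be the tautological sequence on the Grassmannian. The quotient above is the subbundle $\Hom(U,F)\oplus N$ of the trivial bundle $\Hom(E,F)\oplus N$. Therefore $[Y^{\rm sur}]=\int[Y]\,e(\Hom(K,F))$. By localization, this is a sum over the $n$-element sets of weights of $E$. After division by $e(\Hom(E,F)\oplus N)$, each term is the residue of the integrand at any of the $n!$ orderings of that set. The second case is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Consider
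\[
Y=Z_n\times\Hom(\CC^c,U_0)\times\Hom(U_\tau,\CC^b).
\]
Let an additional $\mathbb G_m$ act with weight $-1$ on $\CC^c$ and trivially on $\CC^b$, and set its equivariant parameter to $1$. Apply Lemma \ref{lem:elim} in the following order.
\begin{enumerate}
\item In case P, eliminate $U_2$ as a quotient of $V\otimes U_1$. In case Q, eliminate $U_1$ and $U_{1'}$ as quotients of $\CC^2\otimes U_0$. By the relations, the result in case Q lies in the diagonal of two copies of $\Hom(V\otimes U_0,U_2)$, and we keep one copy.
\item Eliminate $U_\tau$ as a quotient of $V\otimes U_0$.
\item Eliminate $U_0$ as a subspace of $V^*\otimes\CC^b$.
\end{enumerate}
The contours in the theorem satisfy the conditions of the lemma at each step. We end with a cycle in $\Hom(\CC^c,V^*\otimes\CC^b)$, where all weights are $1$. By Theorem \ref{thm:class}, the integral is the degree of this cycle.

A general point of $Y$ is a sum of skyscraper sheaves at distinct points $x_i$, together with non-zero vectors $y_i\in\CC^b$ and $y'_i\in(\CC^c)^*$. Its image is $\sum_ix_i\otimes y_i\otimes y'_i$. Thus the quotient of a dense open subset of $Y$ by $G$ is a dense open subset of $\Sym^n\hat X$, and the composite of our maps is addition.

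All the surjectivity conditions hold at a general point. The injectivity condition says that the tensors $x_i\otimes y_i$ are linearly independent. If it fails generically, the final cycle is zero. In that case $m_n=0$ too, since the $y_i'$ can be varied without changing the sum. Otherwise the group divided out at each step acts freely at a general point, so the degrees of the successive maps multiply. The final cycle is then $m_n[\hat\sigma_n]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first two parts follow from $\dim\Sym^n\hat X=n(b+c+1)$. Massarenti--Mella \cite[Thm.~1.5]{MM} prove the following. If a non-degenerate irreducible variety $X$ has a generically finite Gauss map and $\dim\sigma_{n+1}=(n+1)\dim X+n$, then a general point of $\sigma_n$ has a unique decomposition. When $D_{n+1}\ne0$, the dimension condition holds. The variety $X$ is then smooth and not linear, so its Gauss map is finite. Hence $m_n=1$.
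\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
Let $n=1$ in case P. Here $\sZ_1=\epsilon$. The integral over $u_2$ gives $1$, and the integral over $u_1$ gives $\binom{b+1}2(-u_0)^{-b-2}$. The last integral yields
\[
D_1=\binom{b+1}{2}\binom{b+c}{b+1}=\frac{(b+c)!}{2\,(b-1)!\,(c-1)!},
\]
which is the degree of $X$.
\end{example}

For $b=c=n$, step (1) of the proof already produces the class of $\hat\sigma_n\subset\Hom(V\otimes U_0,U_\tau)$. Write $w_i=u_{0,i}$ and $x_i=u_{\tau,i}$. The degree is the value of this polynomial at $w_i=0$, $x_i=1$.

If some element of $V$ acts invertibly from $U_0$ to $U_\tau$, then a module satisfying the surjectivity conditions of step (1) is a sheaf. Indeed, this element in case Q, or its square in case P, is an isomorphism $U_0\to U_2$, so the module lies in $\mF$. The contribution of the walls is therefore supported on tensors whose slices span a space of singular matrices.

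\begin{example}
In case P, eliminating $U_2$ from $\sE_n$ gives
\begin{equation}\label{eq:det}
\frac1{n!}\sum_{\pi\in S_n\times S_n}\pi\bigg(\det(h_{i,n-j})_{i,j=1}^n\prod_{i<j}\frac{(x_j-w_i)^3}{(w_j-w_i)(x_j-x_i)}\bigg),
\end{equation}
where
\[
\sum_{m\ge0}h_{i,m}\,y^{-m-1}=\frac{\epsilon(w_i,x_i,y)}{(y-x_i)^3}\prod_{j>i}\Big(\frac{y-w_j}{y-x_j}\Big)^3 .
\]
A space of singular matrices of size at most $3$ is a compression space or is equivalent to the space of skew-symmetric $3\times3$ matrices \cite{EH}. For $n=2,3$, the corresponding tensors have codimension $5$ and $7$, while $\hat\sigma_n$ has codimension $2$ and $6$. So the walls do not contribute, and \eqref{eq:det} is the class of $\hat\sigma_n$.

In both cases the determinant equals $\prod_{i<j}(2x_i+x_j-w_i-2w_j)$. Evaluation gives $12/2!=6$ for $\sigma_2$ in format $3\times2\times2$, and $2484/3!=414$ for $\sigma_3$ in format $3\times3\times3$. These agree with \cite{GSS}.
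\end{example}

\begin{example}
In case Q with $n=2$, the tensors with singular span have codimension $7$, and $\hat\sigma_2$ has codimension $6$. Put $l_i=x_i-w_i$ and $l=x_1-w_2$. Eliminating $U_1$ and $U_{1'}$ from $\sE_2$ gives
\[
[\hat\sigma_2]=\sum_{\pi\in S_2\times S_2}\pi\bigg(\frac{l_1l_2\,(x_2-w_1)^4\big(2l^2+2l(l_1+l_2)+l_1^2+l_1l_2+l_2^2\big)}{(w_2-w_1)(x_2-x_1)}\bigg).
\]
Its value is $64$, the degree of the variety of secant lines of $(\PP^1)^4$ \cite{CS}.
\end{example}

\appendix
\section{Quiver stability and tilting}\label{app}

We prove Lemma \ref{lem:tilt}. Harder--Narasimhan filtrations for the slope $d/\rk$ give a torsion pair on coherent sheaves. Its torsion class $\mathrm{Coh}^+$ consists of the sheaves whose non-zero torsion-free quotients have $d>0$. Its torsion-free class $\mathrm{Coh}^-$ consists of the torsion-free sheaves whose subsheaves have $d\le0$. A sheaf in $\mathrm{Coh}^+$ has $d\ge0$, with equality only if it is zero-dimensional.

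Let $\mB$ be the tilted heart. Its objects have $\mH^{-1}\in\mathrm{Coh}^-$, $\mH^0\in\mathrm{Coh}^+$ and no other cohomology, so $d\ge0$ on $\mB$. The bundles $\Omega_v$ are slope stable with $d=0$. Hence the simple modules $\mO_S$ and $\Omega_v[1]$ lie in $\mB$, and the remaining simple module $\mO_S(-1)[2]$ lies in $\mB[1]$.

Thus $\mA$ is contained in the extension closure of $\mB$ and $\mB[1]$. For two bounded hearts in this position, $(\mA\cap\mB[1],\mA\cap\mB)$ is a torsion pair in $\mA$ \cite[Lem.~1.1.2]{Pol}. We claim that it equals the torsion pair given by $\mT$ and $\mF$.

We have $\theta\le0$ on $\mA\cap\mB$. This class is closed under submodules, so it lies in $\mF$. For $T\in\mA\cap\mB[1]$ we have
\[
\theta(T)=d(\mH^{-1}T)-d(\mH^{-2}T)\ge0 .
\]
By \eqref{eq:monad}, the sheaf $\mH^{-2}T$ is contained in a sum of copies of $\mO_S(-1)$, so it has $d<0$ unless it vanishes. If $\theta(T)=0$, then $T[-1]$ is therefore a zero-dimensional sheaf. Both $T$ and $T[-1]$ then lie in $\mA$, which forces $T=0$. Since $\mA\cap\mB[1]$ is closed under quotients, it lies in $\mT$. These two inclusions prove the claim, and parts (1) and (2) follow.

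For (3), Serre duality and parts (1) and (2) give
\[
\Ext^2(T'',T')^*=\Hom(T',T''\otimes K_S)=\Hom\big(\mH^{-1}T',\mH^{-1}T''\otimes K_S\big).
\]
The image of a non-zero map on the right would have $d\ge0$ as a quotient of the source, and $d<0$ as a subsheaf of the target.

For (4), a sheaf of length $n$ has dimension vector $n\delta$ and lies in $\mA\cap\mB$. Conversely, let $T\in\mA\cap\mB$ have dimension $n\delta$. Then $d(T)=0$, so $\mH^0T$ is zero-dimensional. As $\rk T=0$, the torsion-free sheaf $\mH^{-1}T$ vanishes. \qed

\end{document}
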